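\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Semigroups and groups of smooth maps on some Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every one-parameter group of diffeomorphisms of the sequence space $\omega$ with continuous orbits is the flow of a smooth vector field. More generally, the Bochner--Montgomery theorem on the smoothness of Lie group actions holds for manifolds modelled on $\omega$, $L^\infty$, $H^\infty$, or $L^\infty_{loc}$, and uniformly continuous semigroups of smooth maps on countable products of Banach spaces have smooth generators. These are nonlinear versions of theorems of Frerick, Jord\'a, Kalmes, and Wengenroth and of Lotz. Moreover, we solve two differentiable forms of Hilbert's fifth problem for manifolds modelled on $L^\infty$ and similar spaces.
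\end{abstract}

\maketitle

\section{Introduction}

Conejero \cite{Co} asked whether all strongly continuous semigroups of linear operators on $\omega=\K^\N$ are exponentials of continuous operators. After a partial result in \cite{ABR}, this was confirmed by Frerick, Jord\'a, Kalmes, and Wengenroth \cite{FJKW}, who showed that uniformly continuous semigroups on quojections have continuous, everywhere defined generators. By a theorem of Lotz \cite{Lo}, strongly continuous semigroups on Banach spaces like $L^\infty$ or $H^\infty$ have such generators, too. On these spaces, the continuity of a linear evolution thus forces its differentiability.

In finite dimensions this principle does not depend on linearity. Bochner and Montgomery \cite{BM1} proved that a continuous action of a Lie group by diffeomorphisms of a manifold is smooth. Their theorem fails in Hilbert space, already for unitary groups. The question treated here is whether it is true for $\omega$ and $L^\infty$.

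For Banach spaces, the results known to us require some kind of uniform continuity, see Reich and Shoikhet \cite{RS} for holomorphic and Elin \cite{El} for smooth maps. Flows on $\omega$ occur in the geometry of differential equations, since infinite jet spaces are modelled on $\omega$. They were studied by Chetverikov \cite{Ch} and Pastana \cite{Pa}, who start from a vector field, so that differentiability in time is assumed.

\medskip

A map $F$ between open subsets of Fr\'echet spaces is smooth if all iterated directional derivatives $d^kF(x)(v_1,\dots,v_k)$ exist and are jointly continuous. It is holomorphic if, in addition, $dF(x)$ is always complex linear. Throughout, $M$ is a metrizable manifold modelled on a Fr\'echet space $X$. All difficulties are present for $M=X$.

Let $G$ be $[0,\infty)$ or a topological group, with neutral element $e$. An \emph{action} of $G$ is a family of smooth maps $T_g:M\to M$ with $T_e=\id$ and $T_{gh}=T_g\circ T_h$. For $G=[0,\infty)$ we speak of a \emph{semigroup}. The action is \emph{strongly continuous} if, in charts, $d^kT_g(x)(v_1,\dots,v_k)$ is jointly continuous in $g,x,v_1,\dots,v_k$ for each $k\ge0$. It is \emph{uniformly continuous} if moreover, for each $x$ and each chart around $x$, we have $dT_g(x)\to\id$ uniformly on bounded sets as $g\to e$.

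For linear semigroups these are the usual notions, by the Banach--Steinhaus theorem. For holomorphic maps, strong continuity follows from the continuity of $(g,x)\mapsto T_g(x)$ by Cauchy's formula. For groups like $\R$ it follows from the mere continuity of the orbits, see lemma \ref{baire}.

\medskip

It follows from \cite{FJKW} that a linear semigroup on $\omega$ is a projective limit of finite dimensional ones. For nonlinear flows this fails even locally, so one cannot just apply the classical theorem to quotients:

\begin{example}\rm
Let $a_n\in C^\infty(\R)$ satisfy $a_na_m=0$ for $n\ne m$, and let each $a_n$ be nonzero at points arbitrarily close to $0$. Then
\[
T_t(x)=(x_0,\;x_1+ta_1(x_0)x_2,\;x_2+ta_2(x_0)x_3,\;\dots)
\]
is a flow on $\R^{\N_0}$. Assume that there is a submersion $F$ into some $\R^d$ such that, near $0$, both $x_1$ and $F\circ T_1$ are smooth functions of $F$. Let $V(c)$ be the span of the differentials of the components of $F$ at the fixed point $(c,0,0,\dots)$. These $d$-dimensional spaces depend continuously on $c$ and are invariant under the linear map given by $dx_0\mapsto0$ and $dx_n\mapsto a_n(c)\,dx_{n+1}$. If $n\ge1$ and $dx_n\in V(0)$, then $dx_{n+1}\in V(c)$ for all small $c$ with $a_n(c)\neq0$, and hence $dx_{n+1}\in V(0)$. As $dx_1\in V(0)$, this is impossible.
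\end{example}

We will show that the answer to our question is nevertheless positive. The main tool is a rescaling argument which takes the place of the usual averaging over orbits.

\section{Nonlinear semigroups on strict projective limits}

A \emph{quojection} $X$ is a projective limit of a sequence of Banach spaces $X_n$ with surjective, norm decreasing connecting maps. The projections $\pi_n:X\to X_n$ are then open, and the unit ball of $X_n$ is contained in the image of a bounded subset of $X$, see \cite{DZ}. We write $\|x\|_n=\|\pi_nx\|$. For a product $X=\prod E_n$ of Banach spaces we take $X_n=E_1\times\dots\times E_n$ and regard it as a subspace of $X$. For a vector field $A$, given in a chart, we put $A^{[0]}=\id$ and $A^{[k+1]}(y)=dA^{[k]}(y)A(y)$, so that $A^{[k]}=A^k$ if $A$ is linear.

\begin{theorem}\label{main}
Let $T$ be a strongly continuous semigroup on $M$. Assume that $X$ is a countable product of Banach spaces, or that $X$ is a complex quojection and all $T_t$ are holomorphic. The following are equivalent.
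\begin{enumerate}[(a)]
\item $T$ is uniformly continuous.
\item There is a smooth vector field $A$ on $M$ with $\frac{\partial}{\partial t}T_t(x)=A(T_t(x))$ for all $t\ge0$ and $x\in M$.
\item The map $(t,x)\mapsto T_t(x)$ is smooth on $[0,\infty)\times M$.
\end{enumerate}
If they hold then, for each chart around a point $x=0$ and each $i\in\N$, the following is true for all $(t,y)$ near $(0,0)$.
\begin{enumerate}[(1)]
\item If $X$ is a product, then $\pi_iT_t(y)=\pi_i\Phi_t(\pi_ny)$ for some fixed $n\ge i$, where $\Phi$ is the local flow of the vector field $\pi_nA|_{X_n}$ on $X_n$.
\item If all $T_t$ are holomorphic, then so is $A$, and
\[
\pi_iT_t(y)=\sum_{k=0}^\infty\frac{t^k}{k!}\,\pi_iA^{[k]}(y).
\]
\end{enumerate}
\end{theorem}

For linear semigroups (complexified if necessary) we recover the continuity of the generator from \cite{FJKW}. For smooth flows on jet spaces, a formula like (1) is contained in \cite{Pa}. The main point is (a)$\Rightarrow$(b) when $X$ is not a Banach space, where the averaging argument of \cite{BM1} lacks an inverse function theorem.

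The idea is as follows. The truncations $L_t=\pi_nT_t|_{X_n}$ do not form a semigroup. However, there is a smooth path from $L_s\circ L_t$ to $L_{s+t}$ along which the first $i$ coordinates of all orbits remain unchanged. Moving along such paths, we replace $L_t$ by a map which displaces points only by $O(t^{2/3})$.

\medskip

We will use the following consequence of Taylor's formula and polarization. If $u$ is a $C^k$-map between subsets of Banach spaces whose domain contains, for each unit vector $v$, one of the segments $[z,z\pm hv]$, then
\begin{equation}\label{interp}
\|u^{(j)}(z)\|\le c_k\big(h^{-j}\sup\|u\|+h^{k-j}\sup\|u^{(k)}\|\big)\qquad(0\le j\le k),
\end{equation}
where $c_k$ depends only on $k$.

Let $E$ be a Banach space with open unit ball $B$, and give $\R\times E$ the maximum norm. For a $C^6$-map $W:[0,1]\times B\to E$ we write $W(r)=W(r,\cdot)$, and we denote by $|W|$ the supremum of the norms of $W(r,z)-z$ and its derivatives up to order $6$. Maps on $B$ are regarded as constant in $r$, and powers denote iterates. Given any maps $g_s$, $0\le s\le\delta$, defined on $2B$, we call $W:B\to2B$ a \emph{$t$-shift} if
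\[
g_s(W(z))=g_{s+t}(z)\quad\text{for all }z\in B\text{ and }0\le s\le\delta-t.
\]

\begin{lemma}\label{key}
There are absolute constants $q\in\N$, $q\ge2$, and $\eps\in(0,1)$ with the following property, where $Q=q^3$. Let $\delta=4\tau>0$, and let $L_l:B\to E$ and $K_l:[0,1]\times B\to E$ satisfy, for all $l\in\N_0$,
\begin{enumerate}[(i)]
\item $|L_l|\le\eps$ and $|K_l|\le\eps$,
\item $L_l$ is a $\tau Q^{-l}$-shift, each $K_l(r)$ is a $0$-shift, and $K_l(0)=\id$,
\item $L_l=K_l(1)\circ L_{l+1}^Q$ wherever the right hand side is defined.
\end{enumerate}
Then, for each $j\in\N_0$, there is $z_j\in E$ with $\|z_j\|\le q^{-2j}$ and
\[
g_{s+\tau Q^{-j}}(0)=g_s(z_j)\quad\text{for }0\le s\le\tau.
\]
\end{lemma}

\begin{proof}
Without using $\delta=4\tau$, we will construct new maps which satisfy (i)--(iii) with $\tau/Q$, $\delta-\tau$, and $g_s(q^{-2}\,\cdot)$ in place of $\tau$, $\delta$, and $g_s$. This suffices. Indeed, after $j$ repetitions $\delta$ has decreased by at most $2\tau$, and we can take $z_j=q^{-2j}L_0^{(j)}(0)$, where $L_0^{(j)}$ is the first map of the $j$th new system.

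Put $P=Q^2$ and $N=3PQ=3q^9$. We denote by $C$ constants which depend only on $q$, and $\eps$ will be small in terms of $q$. Consider a word $W=W_1^{e_1}\circ W_2^{e_2}\circ\cdots$ with at most $2N$ letters, where $|W_\mu|\le\eps$ and $e_\mu=\pm1$. Compositions and inverses are taken for fixed $r$. Then $W$ is defined on $[0,1]\times\frac12B$, all intermediate points belong to $\frac34B$, and there we have
\begin{align}
\Big\|W-\id-\sum_\mu e_\mu(W_\mu-\id)\Big\|&\le C\eps^2,\label{lin}\\
\|\partial_r^a\partial_z^b(W-\id)\|&\le\sum_\mu\sup\|\partial_r^a\partial_z^b(W_\mu-\id)\|+C\eps^2\qquad(a+b=6).\label{top}
\end{align}
This follows from the chain rule applied to
\[
W_1\circ W_2-\id=(W_1-\id)\circ W_2+(W_2-\id),\qquad W_1^{-1}-\id=-(W_1-\id)\circ W_1^{-1},
\]
because all terms other than the displayed ones contain two factors of size $O(\eps)$.

We first straighten the paths $K_l$. Let
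\[
S_l(r)=\prod_{\nu=0}^{P-1}K_l\Big(\frac{\nu+r}{P}\Big)\circ K_l\Big(\frac{\nu}{P}\Big)^{-1},
\]
where the factor with $\nu=0$ is applied first. Then $S_l(0)=\id$ and $S_l(1)=K_l(1)$. Write $k_l=K_l-\id$. The second derivative of $r\mapsto k_l((\nu+r)/P)$ is bounded by $\eps/P^2$, so that linear interpolation in each summand gives
\begin{equation}\label{straight}
\Big\|\sum_{\nu=0}^{P-1}\Big(k_l\Big(\frac{\nu+r}{P}\Big)-k_l\Big(\frac\nu P\Big)\Big)-r\,k_l(1)\Big\|\le\frac\eps P.
\end{equation}
Now define
\begin{gather*}
R_l(r)=S_l(r/Q)\circ L_{l+1},\qquad L_l^+=R_l(1),\\
K_l^+(r)=S_l(r/Q)\circ S_{l+1}(r)\circ L_{l+2}^Q\circ R_{l+1}(r)^{-Q}.
\end{gather*}
These words have at most $4P+2Q+2PQ\le N$ letters. We have $K_l^+(0)=\id$, and (iii) yields on $\frac12B$
\[
K_l^+(1)\circ(L_{l+1}^+)^Q=S_l(1/Q)\circ K_{l+1}(1)\circ L_{l+2}^Q=L_l^+.
\]
On $\frac12B$, each $S_l(r)$ is a $0$-shift and $L_l^+$ is a $\tau Q^{-l-1}$-shift. Moreover, $K_l^+(r)=V\circ\tilde V^{-1}$, where $V$ and $\tilde V=R_{l+1}(r)^Q$ both shift by $t=\tau Q^{-l-1}$. With $z'=\tilde V^{-1}(z)$ we get $g_s(V(z'))=g_{s+t}(z')=g_s(z)$ for $s\le\delta-\tau$. Hence $K_l^+(r)$ is a $0$-shift for the parameter $\delta-\tau$.

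To estimate the new maps, write $\lambda_l=L_l-\id$. By (iii) and \eqref{lin}, $\lambda_l$ differs from $k_l(1)+Q\lambda_{l+1}$ by at most $C\eps^2$. By \eqref{lin} and \eqref{straight} we therefore have, up to errors of at most $(Q+2)\eps/P+C\eps^2$,
\begin{align*}
L_l^+-\id&\approx\tfrac1Qk_l(1)+\lambda_{l+1}\approx\tfrac1Q\lambda_l,\\
K_l^+(r)-\id&\approx\tfrac rQk_l(1)+rk_{l+1}(1)+Q\lambda_{l+2}-Q\big(\tfrac rQk_{l+1}(1)+\lambda_{l+2}\big)=\tfrac rQk_l(1).
\end{align*}
Thus $\|W-\id\|\le3\eps/Q+C\eps^2$ for $W=L_l^+$ and $W=K_l^+$. In each letter of these words, the variable $r$ occurs with a factor of at most $1/P$. Hence \eqref{top} gives $\|\partial_r^a\partial_z^b(W-\id)\|\le NP^{-a}\eps+C\eps^2$ for $a+b=6$.

Finally, we pass to $W^\sharp(r,z)=q^2W(r,q^{-2}z)$, which is defined on $[0,1]\times2B$. For $a+b=6$ we obtain
\begin{align*}
\|W^\sharp-\id\|&\le3\eps/q+C\eps^2,\\
\|\partial_r^a\partial_z^b(W^\sharp-\id)\|&\le3q^{11-6a-2b}\eps+C\eps^2\le3\eps/q+C\eps^2.
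\end{align*}
By \eqref{interp} with $h=1/2$, the restriction to $[0,1]\times B$ satisfies $|W^\sharp|\le c\,\eps/q+C\eps^2$ with an absolute constant $c$. We choose $q\ge2c$ and then $\eps\le1/(2C)$. The maps $(L_l^+)^\sharp$ and $(K_l^+)^\sharp$ then satisfy (i), and we have already verified (ii) and (iii).
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We work in a chart around a point $x=0$. If (c) holds, then the derivative of $dT_t(0)v$ with respect to $t$ is jointly continuous and linear in $v$. For each $i$ we thus have $\|dT_t(0)v-v\|_i\le Ct\|v\|_n$ for some $n$ and small $t$, which gives (a). If (b) holds, then locally $T_t(y)=T_{t_1}(y)+\int_{t_1}^tA(T_s(y))\,ds$. By strong continuity and induction, all derivatives $\partial_t^ad^kT_t$ exist and are continuous, which is (c).

Assume now (a). By strong continuity and multilinearity, for all $i$ and $k$ there are $m$ and $C$ with
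\[
\|d^jT_t(y)(v_1,\dots,v_j)\|_i\le C\|v_1\|_m\cdots\|v_j\|_m\qquad(1\le j\le k)
\]
whenever $t$ and $\|y\|_m$ are small. The case $k=1$ yields $n\ge i$, a ball $D$ around $0$ in $X_n$, and maps $F_t:D\to X_i$ such that, for small $t$,
\[
(\ast)\qquad\pi_iT_t(y)=F_t(\pi_ny)\quad\text{whenever }\pi_ny\in D.
\]
Since $\pi_n$ is open, the estimates for larger $k$ pass to $X_n$. Thus, for each $k$, the Fr\'echet derivatives of $F_t$ up to order $k$ exist and are bounded, uniformly for small $t$, on some smaller ball. We will regard $\pi_iT_t$ as a map on $X_n$ when this is convenient.

\medskip

\emph{Step 1: Rescaling.} Let $T_t^\rho(y)=\rho^{-1}T_t(\rho y)$. We consider families of maps between Banach spaces which depend on $\rho>0$ and on one or two times. Such a family is \emph{negligible} if, given $R,\eta>0$, for each sufficiently small $\rho$ and all times which are sufficiently small in terms of $\rho$, the maps are defined on the ball of radius $R$ and their derivatives of orders $0,\dots,6$ are bounded there by $\eta$. Compositions of negligible perturbations of continuous linear maps are negligible perturbations of the composed linear maps. Inverses of negligible perturbations of the identity are again of this kind.

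For each $i$, the family $\pi_i(T_t^\rho-\id)$ is negligible. Indeed, its derivatives of orders $2,\dots,6$ are $O(\rho)$ on the ball of radius $R$. For fixed $\rho$, its value at $0$ tends to $0$ with $t$. So does the operator norm of its derivative at $0$, by (a) and because the unit ball of $X_n$ lifts to a bounded set.

\medskip

\emph{Step 2: A Banach space model.} Fix $i$, and take $n$ from $(\ast)$. We choose a Banach space $E$ and a continuous linear map $\sigma:E\to X$ such that $p=\pi_n\sigma$ is surjective. If $X$ is a product, we take $E=X_n$ and the inclusion, so that $p=\id$.

In the other case, let $\Gamma$ be the closed unit ball of $X_n$ and $E=\ell^1(\Gamma)$. Let $\sigma$ send the unit vector $e_\gamma$ to a preimage of $\gamma$ in a fixed bounded subset of $X$. We recall that holomorphic maps from $\ell^1$-spaces, such as $E$ or $\C\times E$, into $X_n$ lift through $p$. If such a map is bounded by $\eta$ on the ball of radius $R$, then the symmetric $k$-linear form of its $k$th Taylor term has norm at most $\eta(e/R)^k$. We lift the values of this form at all $k$-tuples of unit vectors without changing their norms. The resulting series is bounded by $2\eta$ on the ball of radius $R/6$. By Cauchy's inequalities, negligible families thus have negligible lifts.

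In both cases we obtain maps $L_t$ on balls of $E$ such that $L_t-\id$ is negligible and $pL_t=\pi_nT_t^\rho\sigma$. For a scalar $r$ put
\[
h_{s,t}(r,z)=\pi_nT_s^\rho\big((1-r)\sigma L_t(z)+rT_t^\rho(\sigma z)\big).
\]
By step 1, applied to $\pi_n$ and to the higher projection through which $\pi_nT_s$ factors, $h_{s,t}(r,z)-pz$ is negligible. Moreover, $h_{s,t}(0)=pL_sL_t$ and $h_{s,t}(1)=pL_{s+t}$. We lift $h_{s,t}$ to a map $H_{s,t}$ such that $H_{s,t}(r,z)-z$ is negligible. After adding a negligible map which is affine in $r$ and has values in $\ker p$, we have
\[
H_{s,t}(0)=L_s\circ L_t\quad\text{and}\quad H_{s,t}(1)=L_{s+t}.
\]

Let $g_s(z)=\pi_iT_s(\rho\sigma z)=F_s(\rho pz)$. By $(\ast)$ and the semigroup law, $g_s\circ L_t=g_{s+t}$. The argument of $T_s^\rho$ in the definition of $h_{s,t}$ has the same image under $\pi_n$ as $T_t^\rho(\sigma z)$. In the same way we therefore get $g_{s'}\circ H_{s,t}(r)=g_{s'+s+t}$ for small $s'$. Hence
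\[
K_{s,t}(r)=H_{s,t}(r)\circ H_{s,t}(0)^{-1}
\]
is a negligible perturbation of the identity, consists of $0$-shifts, and satisfies $K_{s,t}(0)=\id$ and $K_{s,t}(1)\circ L_s\circ L_t=L_{s+t}$.

\medskip

\emph{Step 3: A H\"older estimate.} Take $q$ and $Q$ from lemma \ref{key}. The path
\[
K_t=K_{(Q-1)t,t}\circ\dots\circ K_{2t,t}\circ K_{t,t}
\]
satisfies $K_t(1)\circ L_t^Q=L_{Qt}$. We fix $\rho$ and then $\tau$ so small that, for every $z\in B$, the maps $L_{\tau Q^{-l}}$ and $K_{\tau Q^{-l-1}}$, $l\in\N_0$, satisfy the hypotheses of the lemma on the unit ball centred at $z$. We may also assume that the $g_s$ are uniformly Lipschitz on $3B$. Then
\[
\|g_{s+\tau Q^{-j}}(z)-g_s(z)\|\le Cq^{-2j}\qquad(z\in B,\ 0\le s\le\tau,\ j\in\N_0).
\]
Write $t\in(0,\tau)$ as $\tau\sum_{j\ge j_0}d_jQ^{-j}$ with digits $0\le d_j<Q$ and $d_{j_0}\ne0$. The continuity of the orbits gives
\[
\|g_t(z)-g_0(z)\|\le CQ\sum_{j\ge j_0}q^{-2j}\le C't^{2/3}.
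\]
As $p$ is open, $u_t=F_t-F_0$ is $O(t^{2/3})$ on a ball around $0$ in $X_n$. Given $l\in\N$, we apply \eqref{interp} with $k=15l$ and $h=t^{1/k}$. It follows that $u_t=O(t^{3/5})$ in the $C^l$-norm of some ball around $0$.

\medskip

\emph{Step 4: The generator.} Since $i$ was arbitrary, the last estimate also holds for $w_t=\pi_n(T_t-\id)$, regarded as a map on some $X_m$. We have
\[
\pi_i\big(T_{2t}(y)-2T_t(y)+y\big)=u_t(\pi_nT_t(y))-u_t(\pi_ny)=\int_0^1u_t'\big(\pi_ny+\theta w_t(y)\big)w_t(y)\,d\theta,
\]
and this is $O(t^{6/5})$ in the $C^l$-norm of a ball of $X_m$, for every $l$. The quotients $D_t=(T_t-\id)/t$ thus satisfy $\pi_i(D_{2t}-D_t)=O(t^{1/5})$ in this norm. The argument applies at every point of the chart and to all $i$ and $l$. Therefore $D_h$ converges along $h=2^{-j}$ to a smooth map $A$, and the convergence is uniform on compact sets. Passing to the limit in
\[
\int_0^tD_h(T_s(y))\,ds=\frac1h\int_t^{t+h}T_s(y)\,ds-\frac1h\int_0^hT_s(y)\,ds
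\]
we obtain $T_t(y)-y=\int_0^tA(T_s(y))\,ds$ for small $t$. In particular, $A(y)$ is the initial velocity of the orbit of $y$ and hence defines a vector field on $M$. The semigroup law now gives (b). If all $T_t$ are holomorphic, then the derivatives of $A$ are complex linear.

It remains to prove (1) and (2). As in step 2, there is a smooth, respectively holomorphic, vector field $\tilde A$ near $0\in E$ with $p\tilde A=\pi_nA\sigma$. Let $\Phi$ be its local flow, and let $f_t=\pi_iT_t\sigma=F_t\circ p$. From $T_{t+h}=T_t\circ T_h$ and $(\ast)$ we get $\partial_tf_t(z)=f_t'(z)\tilde A(z)$. Hence $s\mapsto f_{t-s}(\Phi_s(z))$ is constant, and
\[
\pi_iT_t(y)=\pi_i\sigma\Phi_t(z)\quad\text{if }\pi_ny=pz\text{ and }t,z\text{ are small}.
\]
For products this is (1). In the holomorphic case, $\Phi$ is holomorphic in $(t,z)$. Thus $t\mapsto\pi_iT_t(y)$ is the sum of its Taylor series, and (2) follows from $\partial_t^kT_t(y)=A^{[k]}(T_t(y))$.
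\end{proof}

The assumption on $X$ cannot be dropped, since the theorem fails for linear semigroups on nuclear K\"othe spaces, see \cite[proposition 3.2]{ABR}. We do not know whether it holds for smooth, non-holomorphic maps on quojections which are not products. The lifting in step 2 is the only part of the proof which is missing there.

\section{From strong to uniform continuity}

A Banach space $E$ is a \emph{Grothendieck space} if weak$^*$ convergent sequences in $E'$ converge weakly. It has the \emph{Dunford--Pettis property} if $\psi_\nu(v_\nu)\to0$ for all weakly null sequences $(v_\nu)$ in $E$ and $(\psi_\nu)$ in $E'$. We call $E$ a \emph{GDP-space} if it has both properties. Examples are finite dimensional spaces, $\ell^\infty$, $L^\infty$, and $H^\infty$ of the disc, see \cite{Lo}. Finite products of GDP-spaces are GDP-spaces.

The next theorem extends the result of Lotz to nonlinear actions. The use of the Dunford--Pettis property in its proof is his, and linear Fr\'echet space versions are in \cite{ABR}. To cover groups without a Haar measure, we use a theorem of Namioka \cite{Na}: a weakly continuous map from a completely metrizable space to a Banach space is norm continuous at the points of a dense set.

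\begin{theorem}\label{lotz}
Let $X$ be a quojection whose steps $X_n$ are GDP-spaces, and let $G$ be $[0,\infty)$ or a completely metrizable topological group. Then every strongly continuous action of $G$ on $M$ is uniformly continuous.
\end{theorem}

\begin{proof}
Fix $x$ and a chart around $x$, and put $V_g=dT_g(x)$ for $g$ near $e$. Limits of operators and functionals on $X$ are meant uniformly on bounded sets, unless stated otherwise. We have $V_{gh}=dT_g(T_h(x))V_h$. The local bounds for the first and second derivatives, which follow from strong continuity as in the previous proof, imply
\begin{equation}\label{approx}
V_{g_\nu h_\nu}-V_{g_\nu}V_{h_\nu}\to0\quad\text{if }g_\nu\to g\text{ and }h_\nu\to e.
\end{equation}
We regard the spaces $X_n'$ as subspaces of $X'$. Given $i$, we choose $n\ge i$ and an open neighbourhood $U$ of $e$ such that $\|V_gv\|_i\le C\|v\|_n$ for $g\in U$.

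We first show that $\varphi V_h\to\varphi$ as $h\to e$, for every $\varphi\in X_i'$. The set $Y$ of all $\psi\in X_n'$ with $\psi V_h\to\psi$ is a norm closed subspace of $X_n'$, because $\pi_nV_h$ is equicontinuous for $h$ near $e$. The map $U\to X_n'$, $g\mapsto\varphi V_g$, is weak$^*$ continuous. It is thus weakly continuous, since $U$ is metrizable and $X_n$ is a Grothendieck space. If it is norm continuous at $g$, then \eqref{approx} shows that $\varphi V_g\in Y$. By Namioka's theorem there are such points $g$ arbitrarily close to $e$. Hence $\varphi$ belongs to the weak closure of $Y$, which is $Y$. As $i$ was arbitrary, $\varphi V_h\to\varphi$ for all $\varphi\in X'$.

Now let $g_\nu,h_\nu\to e$, and let $(v_\nu)$ and $(\varphi_\nu)$ be bounded sequences in $X$ and $X_i'$. By what we have just shown, $\pi_n(V_{h_\nu}-\id)v_\nu\to0$ weakly in $X_n$. By strong continuity, $\varphi_\nu(V_{g_\nu}-\id)\to0$ in the weak$^*$ topology of $X_n'$, and hence weakly. The Dunford--Pettis property gives $\varphi_\nu(V_{g_\nu}-\id)(V_{h_\nu}-\id)v_\nu\to0$. This means that $(V_g-\id)(V_h-\id)\to0$ as $g,h\to e$.

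Together with \eqref{approx} and induction we get, for every $N\in\N$,
\[
(V_{h^N}-\id)-N(V_h-\id)\to0\quad\text{as }h\to e.
\]
For a bounded set $D\subseteq X$ we have $\sup_{v\in D}\|V_gv-v\|_i\le C_D$ for all $g\in U$. Therefore $\limsup_{h\to e}\sup_{v\in D}\|V_hv-v\|_i\le C_D/N$ for every $N$.
\end{proof}

For groups, the continuity of the derivatives is automatic. This is essentially due to Chernoff and Marsden \cite{CM}.

\begin{lemma}\label{baire}
An action of a completely metrizable group on $M$ with continuous orbits is strongly continuous.
\end{lemma}

\begin{proof}
A separately continuous action of a Baire topological group on a metrizable space is jointly continuous \cite[theorem 1]{CM}. Consider the induced action on the tangent bundle. For $g$ near $e$ and in a chart, the orbit $g\mapsto dT_g(x)v$ is the pointwise limit of the continuous maps $g\mapsto j(T_g(x+v/j)-T_g(x))$. By Baire's theorem it is continuous at some $g_0$. Composing with the tangent map of $T_{gg_0^{-1}}$, we see that it is continuous at every $g$. Thus the tangent action has continuous orbits, and we can repeat the argument.
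\end{proof}

We can now answer the question from the introduction.

\begin{corollary}\label{bm}
Let $X$ be a countable product of GDP-spaces, for example $\omega$, $L^\infty$, $H^\infty$, or $L^\infty_{loc}(\Omega)$.
\begin{enumerate}[(1)]
\item Every strongly continuous semigroup on $M$ is jointly smooth and is generated by a smooth vector field.
\item Every action of a finite dimensional Lie group $G$ on $M$ with continuous orbits is smooth as a map $G\times M\to M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorems \ref{main} and \ref{lotz} give (1). By lemma \ref{baire} and the group law, every one-parameter subgroup of $G$ then acts smoothly. For a basis $\xi_1,\dots,\xi_d$ of the Lie algebra, the map $(t_1,\dots,t_d)\mapsto\exp(t_1\xi_1)\cdots\exp(t_d\xi_d)$ is a local diffeomorphism at $0$. The action is therefore smooth near $\{e\}\times M$, and hence everywhere.
\end{proof}

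In particular, a one-parameter group of smooth transformations of an infinite jet space which has continuous orbits always has an infinitesimal generator. By theorem \ref{main}(1), each coordinate of such a flow is obtained locally from a finite system of ordinary differential equations. Theorem \ref{main}(2) shows that every continuous semigroup of holomorphic maps on an open subset of $\C^\N$ or $H^\infty$ is locally given, in each step $X_i$, by its exponential series. This is the nonlinear form of the answer to Conejero's question.

\begin{example}\rm
For semigroups, the continuity of the derivatives cannot be omitted even in dimension one. On $(-1,1)$ let $u(x)=-1/\log|x|$ with $u(0)=0$. Put $T_t(x)=\operatorname{sign}(x)\exp(-1/(u(x)-t))$ if $u(x)>t$, and $T_t(x)=0$ otherwise. This is a jointly continuous semigroup of smooth maps, but its generator $-x\log^2|x|$ is not differentiable at $0$.
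\end{example}

\section{Hilbert's fifth problem}

Theorem \ref{lotz} also yields Lie group structures where none are given in advance. In finite dimensions, the two parts of the next theorem are due to Bochner and Montgomery \cite{BM2} and to Segal \cite{Se}. The groups in (2) are called half-Lie groups \cite{MN}. Birkhoff \cite{Bi} and Enflo \cite{En} obtained results like (2) for Banach spaces under uniformity assumptions on the multiplication, which here are supplied by the model space. The averaging arguments in the proof are the classical ones.

\begin{theorem}\label{hilbert}
Let $X$ be a GDP-space.
\begin{enumerate}[(1)]
\item A metrizable locally compact group which acts effectively and with continuous orbits on a connected manifold modelled on $X$ is a Lie group.
\item A topological group which is a manifold modelled on $X$, and whose right translations are smooth, is a Banach--Lie group with this manifold structure.
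\end{enumerate}
\end{theorem}

\begin{proof}
In both parts the group $G$ is metrizable and locally completely metrizable, hence completely metrizable. Thus lemma \ref{baire} and theorem \ref{lotz} apply.

(1) Fix $x$ and a chart. By uniform continuity and the local bound for the second derivative, there are $\rho>0$ and a compact neighbourhood $U$ of $e$ such that
\[
\|T_g(x)-x\|<\rho/2\quad\text{and}\quad\|dT_g(y)-\id\|\le1/2\qquad(g\in U,\ \|y-x\|<2\rho).
\]
Let $H\subseteq U$ be a closed subgroup with normalized Haar measure, and put $F=\int_HT_g\,dg$. Then $F$ is injective on the ball of radius $2\rho$ around $x$. For $\|y-x\|<\rho$ and $g\in H$, the point $T_g(y)$ lies in this ball and $F(T_g(y))=F(y)$. Hence $H$ acts trivially near $x$.

Let $x'$ belong to the closure of the open set of all points near which $H$ acts trivially. Then $T_g(x')=x'$ and $dT_g(x')=\id$ for all $g\in H$. As $H$ is compact, the displayed estimates hold for all $g\in H$ on a small ball around $x'$, so that $H$ acts trivially near $x'$. Since the manifold is connected and the action is effective, $H=\{e\}$. Thus $G$ has no small subgroups, and it is a Lie group by the theorem of Gleason and Yamabe, see \cite{MZ}.

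(2) We use a chart with $e=0$ and write $R_y(x)=xy$ and $Z_y=R_y-\id$. The maps $R_{y^{-1}}$ form an action of $G$ on itself. Fix $k\ge3$. There are a ball $D$ and a much smaller ball $U$ around $0$ such that the maps $R_y$, $y\in U$, are uniformly bounded in $C^{k+2}(D)$ and satisfy $\|R_y'-\id\|\le1/2$ on $D$.

Let $y\neq0$ be small. As long as $y^j\in U$, we have
\[
\|y^{j+1}-y^j\|=\|R_{y^j}(y)-R_{y^j}(0)\|\le2\|y\|.
\]
Hence $y,\dots,y^N\in U$ for some $N\ge c/\|y\|$, with $c>0$ independent of $y$. The map $F=\frac1N\sum_{j<N}R_{y^j}$ has an inverse with uniform $C^{k+2}$-bounds on a fixed ball, and $F\circ R_y=F+Z_{y^N}/N$. Applying $F^{-1}$, we get $Z_y=O(\|y\|)$ in the $C^{k+1}$-norm of a fixed ball. In the $C^k$-norm of a smaller ball it follows that
\[
Z_{yw}=Z_y+Z_w\circ R_y=Z_y+Z_w+O(\|y\|\,\|w\|).
\]
Evaluation at $0$ gives $yw=y+w+O(\|y\|\,\|w\|)$. Since $R_{yw}^{-1}$ is $2$-Lipschitz near $0$, we can write $y+w=v(yw)$ with $\|v\|=O(\|y\|\,\|w\|)$. Therefore $Z_{y+w}=Z_y+Z_w+O(\|y\|\,\|w\|)$. Consequently, $2^jZ_{2^{-j}y}$ converges in $C^k$, the limit is a bounded linear function of $y$, and it differs from $Z_y$ by $O(\|y\|^2)$. We thus have a $C^{k-1}$-map $\Xi$ from a ball to $L(X)$ with $\Xi(0)=\id$ and
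\[
xw=x+\Xi(x)w+O(\|w\|^2).
\]

Let $x$ and $y$ be small, and let $0\le t\le1$. Define $w$ by $(t+h)y=R_w(ty)$. Then $w\to0$ as $h\to0$, and the last formula gives $w=h\,\Xi(ty)^{-1}y+o(h)$. Hence $\gamma(t)=R_{ty}(x)$ solves
\[
\gamma'(t)=\Xi(\gamma(t))\,\Xi(ty)^{-1}y,\qquad\gamma(0)=x.
\]
By the dependence of solutions on parameters, $(x,y)\mapsto xy$ is $C^{k-1}$ near $(0,0)$.

A left translation commutes with all right translations, so it is $C^{k-1}$ everywhere once it is $C^{k-1}$ near $e$. This applies to the translations by elements near $e$, and hence to those by elements of the identity component $G_0$. As $k$ was arbitrary, the identity $xy=a\big((a^{-1}x)(yb^{-1})\big)b$ shows that the multiplication of $G_0$ is smooth. So is the inversion, by the implicit function theorem. For any $a\in G$, conjugation by $a$ is a continuous automorphism of the Banach--Lie group $G_0$ and is therefore smooth. Hence all left translations of $G$ are smooth, and the same identity completes the proof.
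\end{proof}

Both parts fail for $X=\ell^2$. The infinite dimensional torus acts effectively by diagonal operators, and $\ell^2\rtimes\R$ is a half-Lie group, but not a Lie group, if $\R$ acts by a unitary group with unbounded generator. The torus also shows that (1) does not extend to $\omega$.

\end{document}
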